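\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\supcov}{\mathrm{supcov}}
\newcommand{\minnon}{\mathrm{minnon}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\blc}{\mathfrak{b}^{\mathrm{Lc}}}
\newcommand{\balc}{\mathfrak{b}^{\mathrm{aLc}}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
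\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Yorioka ideals without matrix iterations]{Separating the cardinal characteristics of Yorioka ideals without matrix iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona and Mej\'ia used a matrix iteration to force that the additivity, covering, uniformity and cofinality of the Yorioka ideal $\Ical_f$ are four different cardinals for all sufficiently fast $f$, while many localization and anti-localization cardinals take prescribed values. We give a short proof of their theorem in its full generality. The poset is the intersection of an ordinary finite support iteration with one elementary submodel, and only one preservation argument is needed. As a by-product, the localization cardinals no longer have to lie below the anti-localization cardinals.
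\end{abstract}

\maketitle

\section{Introduction}

To every increasing $f\in\omega^\omega$, Yorioka \cite{Y} attached a $\sigma$-ideal $\Ical_f$ of null subsets of $2^\omega$, in such a way that the intersection of all these ideals is the strong measure zero ideal. Kamo and Osuga studied the four cardinal invariants of $\Ical_f$ in \cite{KO08}, and they forced infinitely many different values of $\cov(\Ical_f)$ in \cite{KO14}. Cardona and Mej\'ia then separated all four invariants at once.

\begin{thm}[{\cite[Thm.~A]{CM}}]\label{thmA}
For some $f_0\in\omega^\omega$, a ccc poset forces
\[\add(\Ical_f)<\cov(\Ical_f)<\non(\Ical_f)<\cof(\Ical_f)\]
for every increasing $f\geq^*f_0$.
\end{thm}

Their model also accommodates the result of \cite{KO14} and a similar result of Brendle and Mej\'ia \cite{BM} about localization cardinals.

\begin{thm}[{\cite[Thm.~C]{CM}}]\label{thmB}
The poset in Theorem~\ref{thmA} can be chosen to force, in addition, that there are infinitely many different cardinals of each of the forms $\blc_{c,h}$, $\balc_{c,h}$ and $\cov(\Ical_f)$.
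\end{thm}

Both statements are instances of \cite[Thm.~5.7]{CM}, where all the values are prescribed in advance.\footnote{Numbers of statements in \cite{CM} refer to the arXiv version.} The purpose of this paper is to give a simpler proof of that general result, which appears here, slightly strengthened, as Theorem~\ref{main}.

The original proof uses a matrix iteration. It requires a generalization of the preservation theory of Judah and Shelah \cite{JS} and Brendle \cite{Br}, a second preservation theory for the matrix, and separate posets and relational systems for the two kinds of slalom cardinals. Two other routes to Theorem~\ref{thmA} have been found since, and both make $f_0$ unnecessary. Brendle, Cardona and Mej\'ia \cite{BCM} equip a matrix iteration with matrices of ultrafilters. Alternatively, one can use the ordering of Cicho\'n's maximum from \cite{KST}, which rests on an iteration with finitely additive measures (see \cite{GKMS} for the version without large cardinals). We know of no other proof of the general theorem.

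Our proof differs from the one in \cite{CM} in three ways.

First, there is no matrix. Suppose that we want $\non(\Ical_{f_0})=\kappa$ and $\cfrak=\lambda$. We run an ordinary finite support iteration in which every iterand is $\sigma$-centered or of size $\leq\lambda$. It overshoots, and makes $\non(\Ical_f)>\lambda$ for all $f$. We then intersect it with the union of a chain of $\kappa$ elementary submodels of size $\lambda$, which brings $\non(\Ical_{f_0})$ down to exactly $\kappa$. The size of the iteration plays no role, so no bookkeeping is needed either.

Second, we choose the parameters so that all the cardinals that should receive a common value are increased by one poset and are bounded by one covering number. Thus only one kind of witness has to be preserved, and this is done directly in Theorem~\ref{pres}.

Third, the long comparison between different Yorioka ideals in \cite[Thm.~3.16]{CM} is replaced by an embedding argument of a few lines (Lemma~\ref{add}).

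Restricting a ccc poset to elementary submodels is the method of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}; see also \cite{CM22}. We need only its simplest case, with a single chain. Our poset is a variant of the localization poset of \cite{BM}. The relation that we preserve, and the use of linked sets to preserve it, are adapted from \cite{KO14} and \cite{CM}. Parameters that grow at staggered speeds go back to Goldstern and Shelah \cite{GS}, and they were used to align slalom cardinals with Yorioka ideals by Klausner and Mej\'ia \cite{KM}. Everything we use from these papers is proved below. Apart from basic forcing theory, we quote only the textbook facts in Theorem~\ref{classical}.

Section~\ref{SecPre} fixes notation and recalls two facts about forcing. Section~\ref{SecZFC} contains the ZFC bounds for the invariants of $\Ical_f$. The posets and the preservation theorem are in Section~\ref{SecPres}, and the main theorem is proved in Section~\ref{SecMain}. Section~\ref{SecQ} comments on the scope of the argument.

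\section{Notation and preliminaries}\label{SecPre}

\emph{Increasing} means strictly increasing, and \emph{almost all} means all but finitely many. Operations and inequalities between functions are pointwise, $f\leq^*g$ means that $f(i)\leq g(i)$ for almost all $i$, and $\id$ is the identity on $\omega$.

\subsection{Cardinal invariants}

For $c,h\in\omega^\omega$ with $1\leq h<c$, put $\prod c:=\prod_{i<\omega}c(i)$ and $\Scal(c,h):=\prod_{i<\omega}[c(i)]^{\leq h(i)}$. Let $x\in\prod c$ and $\varphi\in\Scal(c,h)$. We say that $\varphi$ \emph{localizes} $x$ if $x(i)\in\varphi(i)$ for almost all $i$, and that $x$ \emph{avoids} $\varphi$ if $x(i)\notin\varphi(i)$ for almost all $i$.

The \emph{localization cardinal} $\blc_{c,h}$ is the least size of a subset of $\prod c$ that is not localized by a single member of $\Scal(c,h)$. The \emph{anti-localization cardinal} $\balc_{c,h}$ is the least size of a subset of $\Scal(c,h)$ that is not avoided by a single member of $\prod c$.

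We write $\Ncal$ and $\Mcal$ for the null and the meager ideal, and $\MA_{<\mu}$ for Martin's axiom for fewer than $\mu$ dense sets. Recall that it suffices to verify $\MA_{<\mu}$ for posets of size $<\mu$.

\begin{theorem}[see \cite{BJ}]\label{classical}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{(Bartoszy\'nski)} Let $B_k$ $(k<\omega)$ be countable sets and let $F\subseteq\prod_kB_k$ have size $<\add(\Ncal)$. There are $S_k\in[B_k]^{\leq k}$ such that every $x\in F$ satisfies $x(k)\in S_k$ for almost all $k$.
\item $\add(\Ncal)\leq\bfrak$, $\add(\Mcal)=\min\{\bfrak,\cov(\Mcal)\}$ and $\cof(\Mcal)=\max\{\dfrak,\non(\Mcal)\}$.
\item $\MA_{<\mu}$ implies $\mu\leq\add(\Ncal)$.
\end{enumerate}
\end{theorem}

\subsection{Yorioka ideals}

\begin{definition}[\cite{Y}]
Let $f\in\omega^\omega$ be increasing. Call $\sigma\in(2^{<\omega})^\omega$ an \emph{$f$-sequence} if, for each $k<\omega$, we have $|\sigma(i)|\geq f(i^k)$ for almost all $i$. Put
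\[[\sigma]_\infty:=\{x\in2^\omega:\sigma(i)\subseteq x\text{ for infinitely many }i\}.\]
The ideal $\Ical_f$ consists of the sets contained in $[\sigma]_\infty$ for some $f$-sequence $\sigma$.
\end{definition}

If $f\leq^*g$ then $\Ical_g\subseteq\Ical_f$, so $\cov(\Ical_f)\leq\cov(\Ical_g)$ and $\non(\Ical_g)\leq\non(\Ical_f)$. Let $\supcov$ be the supremum of all $\cov(\Ical_f)$, and let $\minnon$ be the minimum of all $\non(\Ical_f)$.

\subsection{Forcing}

We follow \cite{Ku} and abbreviate ``finite support'' by FS. A \emph{nice name} for a subset of $X\in V$ has the form $\bigcup_{x\in X}\{\check x\}\times A_x$, where each $A_x$ is an antichain. Reals and slaloms are coded as subsets of $\omega$.

\begin{lemma}[cf.\ {\cite[Lemma~7]{KO14}}]\label{favor}
Let $\dot y$ be a $\Qbb$-name for a member of a finite set $T\in V$. Let $C\subseteq\Qbb$ be such that any $|T|$ or fewer members of $C$ have a common extension. Then there is $y\in T$ such that every $p\in C$ has an extension forcing $\dot y=y$.
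\end{lemma}

\begin{proof}
Otherwise, for each $y\in T$ some $p_y\in C$ forces $\dot y\neq y$. A common extension of these conditions forces $\dot y\notin T$.
\end{proof}

Below, $\chi$ is a sufficiently large regular cardinal and $\Hcal_\chi$ is the collection of sets hereditarily of size $<\chi$. Recall that if $\Pbb\in N\prec\Hcal_\chi$ and $G$ is $\Pbb$-generic over $V$, then
\[N[G]:=\{\tau[G]:\tau\in N\text{ is a $\Pbb$-name}\}\prec\Hcal_\chi^{V[G]}.\]

\begin{lemma}[cf.\ {\cite[Sect.~1]{GKMS}}]\label{submodel}
Let $\Pbb$ be ccc and let $\bar\theta\leq\lambda$ be uncountable cardinals. Assume that $\Pbb\in N\prec\Hcal_\chi$, $\lambda+1\subseteq N$ and $[N]^{<\bar\theta}\subseteq N$. Then $\Pbb\cap N$ is a ccc complete subposet of $\Pbb$. Moreover, if $G$ is $\Pbb$-generic over $V$ and $V':=V[G\cap N]$, then:
\begin{enumerate}[(a)]
\item every subset of $\lambda\times\lambda$ that belongs to $N[G]$ belongs to $V'$;
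\item for $\gamma<\bar\theta$, every subset of $\gamma\times\gamma$ that belongs to $V'$ belongs to $N[G]$.
\end{enumerate}
In particular, $V'$ and $N[G]$ have the same reals.
\end{lemma}

\begin{proof}
By elementarity, members of $\Pbb\cap N$ that are compatible in $\Pbb$ are compatible in $\Pbb\cap N$. So a maximal antichain of $\Pbb\cap N$ is an antichain of $\Pbb$. It is countable, hence an element of $N$, hence maximal in $\Pbb$ by elementarity.

A set as in (a) has a nice name in $N$. This name has size $\leq\lambda$, so it is a subset of $N$ and therefore a $\Pbb\cap N$-name. A set as in (b) has a nice $\Pbb\cap N$-name. This name is a subset of $N$ of size $<\bar\theta$, so it belongs to $N$.
\end{proof}

\section{ZFC results}\label{SecZFC}

For the rest of the paper, fix an increasing $H\in\omega^\omega$ with $H(0)\geq1$.

\subsection{Additivity and cofinality}

The next inequalities follow from results stated by Kamo and proved in \cite[Sect.~3]{CM}. Our proof of the first one is a shorter form of the argument for \cite[Thm.~3.13]{CM}.

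\begin{lemma}\label{add}
For every increasing $f$,
\[\add(\Ncal)\leq\add(\Ical_f)\leq\cov(\Ical_\id)\quad\text{and}\quad\non(\Ical_\id)\leq\cof(\Ical_f)\leq\cfrak.\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be a set of fewer than $\add(\Ncal)$ many $f$-sequences. As $|\Sigma|<\bfrak$, there is an increasing $d$ with $d(0)=0$ such that, for each $\sigma\in\Sigma$ and almost all $k$, we have $|\sigma(i)|\geq f(i^k)$ for all $i\geq d(k)$. Put $D_k:=[d(k),d(k+1))$, and let $B_k$ be the set of $t:D_k\to2^{<\omega}$ with $|t(i)|\geq f(i^k)$ for all $i\in D_k$. By Theorem~\ref{classical}(a) there are $t_{k,l}\in B_k$ $(l<k)$ such that each $\sigma\in\Sigma$ satisfies $\sigma\res D_k\in\{t_{k,l}:l<k\}$ for almost all $k$.

List the strings $t_{k,l}(i)$ $(l<k,\ i\in D_k)$ as a sequence $\tau$, in the order of $i$. Then $[\sigma]_\infty\subseteq[\tau]_\infty$ for all $\sigma\in\Sigma$. Each $i\in D_k$ contributes $k\leq i$ terms, so $t_{k,l}(i)$ receives an index $j\leq i^2$. Its length is at least $f(i^k)$, which is at least $f(j^p)$ when $k\geq2p$. Hence $\tau$ is an $f$-sequence, and $\add(\Ncal)\leq\add(\Ical_f)$.

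Define $E:2^\omega\to2^\omega$ by $E(x)(f(i)):=x(i)$, with $E(x)$ equal to $0$ outside the range of $f$. Since $x\res l$ determines $E(x)\res f(l)$, every $\id$-sequence is transformed into an $f$-sequence. Thus $X\in\Ical_\id$ implies $E[X]\in\Ical_f$. On the other hand, $E[2^\omega]\notin\Ical_f$. Indeed, if $\sigma$ is an $f$-sequence, then $|\sigma(i)|>f(i)$ for almost all $i$, and choosing $x(i)\neq\sigma(i)(f(i))$ for these $i$ gives $E(x)\notin[\sigma]_\infty$.

So $E$ maps a cover of $2^\omega$ by members of $\Ical_\id$ to a subfamily of $\Ical_f$ whose union is not in $\Ical_f$. This gives $\add(\Ical_f)\leq\cov(\Ical_\id)$. Next, let $\mathcal C$ be cofinal in $\Ical_f$, and for $Y\in\mathcal C$ pick $x_Y$ with $E(x_Y)\notin Y$. Then $\{x_Y:Y\in\mathcal C\}\notin\Ical_\id$, so $\non(\Ical_\id)\leq\cof(\Ical_f)$. The last inequality is obvious.
\end{proof}

\subsection{Lower bounds for the covering}

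Say that a slalom $\varphi$ \emph{absorbs} a slalom $\psi$ if $\psi(i)\subseteq\varphi(i)$ for almost all $i$. The following lemma combines a coding from \cite{KO14} with the idea of \cite[Lemma~2.6]{KM}.

\begin{lemma}\label{lower}
Let $h\geq H$, $c:=2^h$ and $f(i):=\sum_{j<i}h(j)$.
\begin{enumerate}[(a)]
\item If every subset of $\Scal(c,H)$ of size $<\theta$ is absorbed by a single member of $\Scal(c,h)$, then
\[\theta\leq\blc_{c,h}\leq\balc_{c,1}\leq\cov(\Ical_f)\quad\text{and}\quad\theta\leq\balc_{c,H}\leq\balc_{c,1}.\]
\item If $\Phi\subseteq\Scal(c,h)$ and every member of $\Scal(c,H)$ is absorbed by some member of $\Phi$, then $\non(\Ical_f)\leq|\Phi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in\Scal(c,h)$ choose $x_\varphi\in\prod c$ with $x_\varphi(i)\notin\varphi(i)$ for all $i$. Then $x_\varphi$ avoids every slalom absorbed by $\varphi$. Regard members of $\prod c$ as slaloms of singletons, and note that $\Scal(c,1)\subseteq\Scal(c,H)$. This gives all the inequalities in (a) except $\balc_{c,1}\leq\cov(\Ical_f)$.

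The intervals $K_i:=[f(i),f(i+1))$ partition $\omega$, and $|K_i|=h(i)$. Identify $c(i)$ with $2^{K_i}$, and hence $\prod c$ with $2^\omega$. If $\sigma$ is an $f$-sequence, then $|\sigma(i)|\geq f(i+1)$ for almost all $i$. Put $\psi_\sigma(i):=\{\sigma(i)\res K_i\}$ for these $i$, and $\psi_\sigma(i):=\emptyset$ for the others. No $x$ that avoids $\psi_\sigma$ lies in $[\sigma]_\infty$. Therefore $\balc_{c,1}\leq\cov(\Ical_f)$, and in (b) we have $\{x_\varphi:\varphi\in\Phi\}\notin\Ical_f$.
\end{proof}

\subsection{Upper bounds for the covering}

Define natural numbers by $m_0:=0$, $r_0:=2$ and
\begin{equation}\label{scale}
\begin{aligned}
m_{n+1}&:=2^{2^{r_n}}, & v_{n,0}&:=m_{n+1}H(m_{n+1}),\\
v_{n,j+1}&:=(n+1)\,2^{2^{(v_{n,j})^2}}, & r_{n+1}&:=v_{n,n+1}.
\end{aligned}
\end{equation}
Thus $r_n<m_{n+1}\leq v_{n,0}<v_{n,1}<\dots<v_{n,n+1}=r_{n+1}$. In this subsection we use only that $\la r_n:n<\omega\ra$ is increasing and that $m_{n+1}=2^{2^{r_n}}$.

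\begin{definition}\label{DefLuzin}
Let $f$ be increasing. Let $T_f(n)$ be the collection of all sets of binary strings of length $f(m_{n+1})$, and put
\begin{align*}
X_f&:=\Big\{w\in\prod_nT_f(n):\forall n\ |w(n)|\leq2^{r_n}\Big\},\\
Y_f&:=\Big\{\varphi\in\prod_nT_f(n):\exists k\ \forall n\ |\varphi(n)|\leq r_n^k\Big\}.
\end{align*}
We say that $w\in X_f$ \emph{catches} $\varphi\in Y_f$ if $\varphi(n)\subseteq w(n)$ for infinitely many $n$.

Let $\theta\leq\Lambda$ be uncountable cardinals with $\theta$ regular. A sequence $\la w_\beta:\beta<\Lambda\ra$ in $X_f$ is \emph{$\theta$-Luzin for $f$} if every $\varphi\in Y_f$ is caught by $w_\beta$ for all but fewer than $\theta$ many $\beta$.
\end{definition}

The space $X_f$ is homeomorphic to $2^\omega$. For each $k$ we have $r_n^k\leq2^{r_n}$ for almost all $n$, so each $\varphi\in Y_f$ is caught by a dense $G_\delta$ set of $w\in X_f$.

\begin{lemma}\label{upper}
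Let $f$ be increasing.
\begin{enumerate}[(a)]
\item \emph{(Osuga \cite{O})} $\cov(\Ical_f)\leq\non(\Mcal)$.
\item If there is a $\theta$-Luzin sequence for $f$ of length $\Lambda$, then $\cov(\Ical_f)\leq\theta$ and $\Lambda\leq\non(\Ical_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in X_f$ put
\[Z(w):=\{x\in2^\omega:x\res f(m_{n+1})\in w(n)\text{ for infinitely many }n\}.\]
We claim that $Z(w)\in\Ical_f$. We may assume that no $w(n)$ is empty. List the members of $w(0),w(1),\dots$ in this order as a sequence $\sigma$, so that $Z(w)=[\sigma]_\infty$. A member of $w(n)$ receives an index $i<2^{r_n+1}$. For fixed $k$ and large $n$ we get $i^k\leq2^{k(r_n+1)}\leq m_{n+1}$, and hence $|\sigma(i)|\geq f(i^k)$. This proves the claim.

Now $x\in Z(w)$ if and only if $w$ catches $\la\{x\res f(m_{n+1})\}:n<\omega\ra\in Y_f$. So the sets $Z(w)$ cover $2^\omega$ when $w$ ranges over a non-meager set, which gives (a). In (b), each $x$ lies outside $Z(w_\beta)$ for fewer than $\theta$ many $\beta$. Hence the sets $Z(w_\beta)$ with $\beta<\theta$ cover $2^\omega$, and every set of size $<\Lambda$ is contained in some $Z(w_\beta)$.
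\end{proof}

\section{Preservation properties}\label{SecPres}

\subsection{The posets}\label{SubPosets}

Fix an ordinal $\pi$ and infinite sets $a_\zeta\subseteq\omega$ $(\zeta\leq\pi)$ such that
\begin{equation}\label{chain}
a_\zeta\smallsetminus a_\eta\text{ is finite and }a_\eta\smallsetminus a_\zeta\text{ is infinite whenever }\zeta<\eta.
\end{equation}
Put $e_\zeta(n):=|a_\zeta\cap n|$. Then $e_\zeta(n)\leq n$, and $1\leq e_\zeta(n)<e_\eta(n)$ for almost all $n$ when $\zeta<\eta$. Define $u_\zeta(n):=v_{n,e_\zeta(n)}$ and
\[h_\zeta(i):=H(i)\,u_\zeta(n)\ \text{ for }m_n\leq i<m_{n+1},\qquad c_\zeta:=2^{h_\zeta},\qquad f_\zeta(i):=\sum_{j<i}h_\zeta(j).\]
Since $r_n<m_{n+1}\leq u_\zeta(n)<r_{n+1}$, the functions $u_\zeta,h_\zeta,c_\zeta,f_\zeta$ are increasing, and $u_\zeta(n)\geq2n+2$. Different $\zeta$ give different functions, and Lemma~\ref{lower} applies to each triple $h_\zeta,c_\zeta,f_\zeta$.

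A \emph{$\zeta$-stem of level $n$} is a member of $\prod_{i<m_n}[c_\zeta(i)]^{\leq h_\zeta(i)}$. The numbers in \eqref{scale} were chosen for the following two estimates.

\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}[(a)]
\item For each $\zeta\leq\pi$ there are at most $r_n$ many $\zeta$-stems of level $n$.
\item Let $\eta\leq\pi$, and let $f=\id$ or $f=f_\zeta$ with $\zeta<\eta$. Then $n\cdot|T_f(n)|\leq u_\eta(n)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|T_f(n)|=2^{2^{f(m_{n+1})}}$. Also, $f_\zeta(m_{n+1})\leq m_{n+1}H(m_{n+1})u_\zeta(n)\leq u_\zeta(n)^2$ and $m_{n+1}\leq v_{n,0}$. Hence
\[(n+1)\,|T_{f_\zeta}(n)|\leq v_{n,e_\zeta(n)+1}\leq r_{n+1}\quad\text{and}\quad(n+1)\,|T_\id(n)|\leq v_{n,1}.\]
This gives (b). For (a), there is just one stem of level $0$. Since
\[\sum_{i<m_{n+1}}c_\zeta(i)\leq\prod_{i<m_{n+1}}c_\zeta(i)=2^{f_\zeta(m_{n+1})},\]
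there are at most $|T_{f_\zeta}(n)|\leq r_{n+1}$ stems of level $n+1$.
\end{proof}

\begin{definition}
Let $\zeta\leq\pi$ and $A\subseteq\Scal(c_\zeta,H)$. The conditions of $\Qbb_\zeta(A)$ are the pairs $(s,F)$ where, for some $n$, $s$ is a $\zeta$-stem of level $n$ and $F\in[A]^{\leq u_\zeta(n)}$. Put $(t,F')\leq(s,F)$ if $s\subseteq t$, $F\subseteq F'$, and $\psi(i)\subseteq t(i)$ whenever $\psi\in F$ and $|s|\leq i<|t|$.

For a stem $s$ of level $n$, let $C_s$ be the set of conditions $(s,F)$ with $|F|\leq n$.
\end{definition}

\begin{lemma}\label{poset}
\leavevmode
\begin{enumerate}[(a)]
\item For each $p\in\Qbb_\zeta(A)$ and almost all $n$, $p$ has an extension in $C_s$ for some $s$ of level $n$.
\item If $s$ has level $n$ and $nM\leq u_\zeta(n)$, then any $M$ members of $C_s$ have a common extension.
\item $\Qbb_\zeta(A)$ is ccc, has size at most $\max\{|A|,\aleph_0\}$, and adds a member of $\Scal(c_\zeta,h_\zeta)$ that absorbs every member of $A$.
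\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $p=(t,F)$ and extend $t$ by the values $\bigcup_{\psi\in F}\psi(i)$. These have size at most $|F|H(i)\leq h_\zeta(i)$, because $u_\zeta$ is increasing. Any level $n\geq|F|$ above that of $t$ will do. For (b), take the union of the second coordinates.

Since $u_\zeta(n)\geq2n+2$, each of the countably many sets $C_s$ is linked, and any member of $A$ can be added to the second coordinate of a condition in $C_s$. By (a), the poset is ccc and the union of the stems in a generic filter is as required in (c).
\end{proof}

\subsection{Preservation of Luzin sequences}

\begin{theorem}\label{pres}
Let $\la w_\beta:\beta<\Lambda\ra$ be $\theta$-Luzin for $f$. Consider an FS iteration of ccc posets in which each iterand is forced to be either
\begin{enumerate}[(i)]
\item a union of fewer than $\theta$ centered sets, or
\item of the form $\Qbb_\eta(A)$, where $f=\id$ or $f=f_\zeta$ for some $\zeta<\eta$.
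\end{enumerate}
Then $\la w_\beta:\beta<\Lambda\ra$ remains $\theta$-Luzin for $f$ in the extension.
\end{theorem}

\begin{proof}
We use induction on the length of the iteration. At a successor step, work in the previous model and let $\Qbb$ be the iterand. Every member of $Y_f$ in the $\Qbb$-extension has a name $\dot\varphi$ such that, for one fixed $k$, it is forced that $\dot\varphi(n)$ belongs to
\[T^k(n):=\{y\in T_f(n):|y|\leq r_n^k\}\]
for all $n$. Fix such $\dot\varphi$ and $k$.

\emph{Case (i).} For each of the given centered sets $C$ and each $n$, Lemma~\ref{favor} provides $\varphi_C(n)\in T^k(n)$ such that every $p\in C$ has an extension forcing $\dot\varphi(n)=\varphi_C(n)$. As $\theta$ is regular, all but fewer than $\theta$ many $w_\beta$ catch every $\varphi_C$. Such a $w_\beta$ is forced to catch $\dot\varphi$. Indeed, given $p\in C$, there are arbitrarily large $n$ with $\varphi_C(n)\subseteq w_\beta(n)$, and for each of them some extension of $p$ forces $\dot\varphi(n)\subseteq w_\beta(n)$.

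\emph{Case (ii).} By Lemmas~\ref{count}(b) and~\ref{poset}(b), for almost all $n$ we can apply Lemma~\ref{favor} to $\dot\varphi(n)$ and to $C_s$, for every $\eta$-stem $s$ of level $n$. Let $y_s\in T^k(n)$ be the resulting value and put $\varphi(n):=\bigcup_sy_s$. For the finitely many other $n$, put $\varphi(n):=\emptyset$. By Lemma~\ref{count}(a), $|\varphi(n)|\leq r_n^{k+1}$, so $\varphi\in Y_f$.

It suffices to see that any $w$ that catches $\varphi$ is forced to catch $\dot\varphi$. Given $p$, there are arbitrarily large $n$ such that $\varphi(n)\subseteq w(n)$ and $p$ has an extension in some $C_s$ with $s$ of level $n$. A further extension forces $\dot\varphi(n)=y_s\subseteq w(n)$.

\emph{Limit steps.} Let $\Pbb_\delta$ be the iteration, with $\delta$ a limit ordinal, and let $G$ be generic. If $\delta$ has uncountable cofinality, then every member of $Y_f$ appears at an earlier stage and we are done. So let $\delta$ have countable cofinality, and suppose that $\varphi\in\prod_nT^k(n)$ is a counterexample in $V[G]$. Then, for some $n_0$, the set
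\[B:=\{\beta<\Lambda:\forall n\geq n_0\ \ \varphi(n)\not\subseteq w_\beta(n)\}\]
has size $\geq\theta$. Fix a name $\dot B$ for it. For $\xi<\delta$, let $B_\xi$ be the set of $\beta$ such that some $p\in G\cap\Pbb_\xi$ forces, in $\Pbb_\delta$, that $\beta\in\dot B$. Then $B_\xi\in V[G\cap\Pbb_\xi]$, and $B$ is the union of countably many $B_\xi$. Hence $|B_\xi|\geq\theta$ for some $\xi$.

For each $n\geq n_0$, some member of $T^k(n)$, namely $\varphi(n)$, is contained in no $w_\beta(n)$ with $\beta\in B_\xi$. Choosing such a member for each $n\geq n_0$ inside $V[G\cap\Pbb_\xi]$, we get an element of $Y_f$ in that model which is caught by no $w_\beta$ with $\beta\in B_\xi$. This contradicts the induction hypothesis.
\end{proof}

\section{Consistency results}\label{SecMain}

Recall that $H$ is an arbitrary increasing function with $H(0)\geq1$.

\begin{theorem}\label{main}
Let $\mu\leq\nu\leq\kappa\leq\lambda$ be uncountable cardinals, with $\mu,\nu,\kappa$ regular and $\lambda^{<\mu}=\lambda$. Let $\pi$ be an ordinal with $|\pi|\leq\lambda$, and let $\la\theta_\zeta:\zeta<\pi\ra$ be a non-decreasing sequence of regular cardinals in $[\mu,\nu]$ with $\lambda^{<\theta_\zeta}=\lambda$. Then some ccc poset forces the following.
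\begin{enumerate}[(A)]
\item $\MA_{<\mu}$ holds and, for every increasing $f$,
\[\add(\Ncal)=\add(\Ical_f)=\cov(\Ical_\id)=\mu\quad\text{and}\quad\non(\Ical_\id)=\cof(\Ical_f)=\cfrak=\lambda.\]
\item There are increasing functions $c_\zeta,h_\zeta,f_\zeta$ $(\zeta\leq\pi)$, different for different $\zeta$, such that
\begin{enumerate}[({B}1)]
\item $\blc_{c_\zeta,h_\zeta}=\balc_{c_\zeta,H}=\balc_{c_\zeta,1}=\cov(\Ical_{f_\zeta})=\theta_\zeta$ for all $\zeta<\pi$, and
\item for every increasing $f\geq^*f_\pi$,
\[\cov(\Ical_f)=\supcov=\add(\Mcal)=\cof(\Mcal)=\nu\quad\text{and}\quad\non(\Ical_f)=\minnon=\kappa.\]
\end{enumerate}
\end{enumerate}
If $\pi$ is countable, then the functions in \emph{(B)} lie in the ground model.
\end{theorem}

This contains \cite[Thm.~5.7]{CM}. There, $H$ is one particular function and an ordinal $\zeta^*\leq\pi$ is given; the first cardinal in (B1) is computed only for $\zeta<\zeta^*$, and the other three only for $\zeta\geq\zeta^*$.

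For Theorem~\ref{thmA}, take $\pi=0$, $(\mu,\nu,\kappa)=(\aleph_1,\aleph_2,\aleph_3)$ and $\lambda=\aleph_4^{\aleph_0}$. For Theorem~\ref{thmB}, take $\pi=\omega$, $\theta_n=\aleph_{n+1}$, $(\mu,\nu,\kappa)=(\aleph_1,\aleph_{\omega+1},\aleph_{\omega+2})$ and $\lambda=2^\kappa$, with $f_\omega$ in the role of $f_0$.

\begin{proof}
Put $\bar\theta:=\sup(\{\mu\}\cup\{\theta_\zeta:\zeta<\pi\})$. Then $\bar\theta\leq\nu$ and $\lambda^{<\bar\theta}=\lambda$.

We need sets $a_\zeta$ as in \eqref{chain}. If $\pi$ is countable, partition $\omega$ into infinite pieces indexed by $\pi+1$, and let $a_\zeta$ be the union of the pieces with index $\leq\zeta$. Otherwise, force first with the FS iteration of Hechler forcing of length $\pi+1$. This poset is ccc and has size $\leq\lambda$, so it preserves the hypotheses. The regions of $\omega\times\omega$ below the graphs of the successive Hechler reals, copied into $\omega$ by a bijection, satisfy \eqref{chain}. In either case, call the resulting model $V$, and define $c_\zeta,h_\zeta,f_\zeta$ there as in Section~\ref{SubPosets}.

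\smallskip
\emph{Step 1: the iteration.} Put $\theta_\pi:=\lambda^+$. Let $\Pbb$ be an FS iteration made of $\nu$ consecutive blocks. For $\rho<\nu$, write $\Pbb^\rho$ for the part that precedes block $\rho$. Block $\rho$ consists of the following iterands, in this order:
\begin{enumerate}[(i)]
\item $\lambda^+$ copies of Cohen forcing;
\item Hechler forcing;
\item $\Qbb_\zeta(A)$, for each $\zeta\leq\pi$ and each set $A$ of fewer than $\theta_\zeta$ nice $\Pbb^\rho$-names for members of $\Scal(c_\zeta,H)$, the names being evaluated by the generic filter;
\item for each nice $\Pbb^\rho$-name for a partial order on an ordinal $<\mu$, that order if it is ccc at the current stage, and the trivial poset otherwise.
\end{enumerate}
Then $\Pbb$ is ccc. Since $\nu$ is regular and uncountable, a nice $\Pbb$-name for a subset of a set of size $<\nu$ is a $\Pbb^\rho$-name for some $\rho<\nu$. Let $G$ be $\Pbb$-generic over $V$. We claim that the following hold in $V[G]$.
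\begin{enumerate}[({P}1)]
\item $\MA_{<\mu}$.
\item For $\zeta<\pi$, every subset of $\Scal(c_\zeta,H)$ of size $<\theta_\zeta$ is absorbed by a single member of $\Scal(c_\zeta,h_\zeta)$.
\item There are reals $d_\rho,z_\rho$ $(\rho<\nu)$ such that each member of $\omega^\omega$ is $\leq^*d_\rho$ for all large $\rho$, and each meager set omits $z_\rho$ for all large $\rho$.
\item There is a $\mu$-Luzin sequence of length $\lambda$ for $\id$ and, for each $\zeta<\pi$, a $\theta_\zeta$-Luzin sequence of length $\lambda$ for $f_\zeta$.
\item $\non(\Ical_f)>\lambda$ for every increasing $f$.
\end{enumerate}
Property (P1) follows from (iv), because a poset that is ccc in $V[G]$ is ccc in every intermediate model containing it. Property (P2) follows from (iii). For (P3), take the Hechler real and a Cohen real of each block.

Let $f$ be an increasing function in the $\Pbb^\rho$-extension, and read the Cohen reals of block $\rho$ as a sequence of length $\lambda^+$ in $X_f$. Right after it is added, this sequence is $\aleph_1$-Luzin for $f$. Indeed, each $\varphi\in Y_f$ depends on countably many of its terms, and the other terms are Cohen over a model containing $\varphi$. We apply Theorem~\ref{pres} to the rest of the iteration in three ways.
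\begin{itemize}
\item Take any $f$ and $\theta=\lambda^+$. Every iterand is $\sigma$-centered or has size $\leq\lambda$. With Lemma~\ref{upper}(b), this gives (P5).
\item Take $f=\id$ and $\theta=\mu$. The posets $\Qbb_\eta(A)$ fall under case (ii) of the theorem. All other iterands are $\sigma$-centered or have size $<\mu$.
\item Take $f=f_\zeta$ and $\theta=\theta_\zeta$, where $\zeta<\pi$. The posets $\Qbb_\eta(A)$ with $\eta>\zeta$ fall under case (ii). Those with $\eta\leq\zeta$ have size $<\theta_\eta\leq\theta_\zeta$. All other iterands are as before.
\end{itemize}
In the last two cases, the first $\lambda$ terms of the sequence witness (P4).

\smallskip
\emph{Step 2: the submodel.} In $V$, use $\lambda^{<\bar\theta}=\lambda$ to choose an increasing chain $\la N_\alpha:\alpha<\kappa\ra$ of elementary submodels of $\Hcal_\chi$, each of size $\lambda$, such that $N_0$ contains the iteration, its parameters and all ordinals $\leq\lambda$, and
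\[\{N_\alpha\}\cup[N_\alpha]^{<\bar\theta}\subseteq N_{\alpha+1}\quad\text{for all }\alpha<\kappa.\]
Put $N:=\bigcup_{\alpha<\kappa}N_\alpha$. Then $|N|=\lambda$, and $[N]^{<\bar\theta}\subseteq N$ because $\kappa\geq\bar\theta$ is regular. We show that $\Pbb\cap N$ forces (A) and (B). By Lemma~\ref{submodel} it is a ccc complete subposet of $\Pbb$, so it suffices to verify (A) and (B) in $V':=V[G\cap N]$. Note that $V$, $V'$ and $V[G]$ have the same cardinals and cofinalities.

First, (P1)--(P4) hold in $V'$; we use Lemma~\ref{submodel} and the elementarity of $N[G]$. The witnesses for (P3) and (P4) are sequences of at most $\lambda$ reals. They can be chosen in $N[G]$, so they lie in $V'$, where they are still witnesses. A family in $V'$ as in (P2) belongs to $N[G]$, so an absorbing slalom can be found in $N[G]$, and hence in $V'$.

For (P1), take in $V'$ a ccc order on an ordinal $<\mu$, together with fewer than $\mu$ dense sets. These objects belong to $N[G]$. If the order had an uncountable antichain in $V[G]$, it would have one in $N[G]$, and hence in $V'$. So the order is ccc in $V[G]$. A filter meeting the dense sets therefore exists in $V[G]$, hence in $N[G]$, hence in $V'$.

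From now on, all cardinal invariants are computed in $V'$.

\smallskip
\noindent\textbf{(A)} Since the reals of $V'$ belong to $N[G]$, we have $\cfrak\leq\lambda$. By (P1), (P4) and Lemmas~\ref{add} and~\ref{upper}(b), every increasing $f$ satisfies
\[\mu\leq\add(\Ncal)\leq\add(\Ical_f)\leq\cov(\Ical_\id)\leq\mu\quad\text{and}\quad\lambda\leq\non(\Ical_\id)\leq\cof(\Ical_f)\leq\cfrak\leq\lambda.\]

\noindent\textbf{(B1)} By (P2) and Lemma~\ref{lower}(a), the four cardinals lie between $\theta_\zeta$ and $\cov(\Ical_{f_\zeta})$. By (P4) and Lemma~\ref{upper}(b), $\cov(\Ical_{f_\zeta})\leq\theta_\zeta$.

\smallskip
\noindent\textbf{(B2)} By (P3), $\bfrak=\dfrak=\nu$ and $\non(\Mcal)\leq\nu\leq\cov(\Mcal)$. Hence $\add(\Mcal)=\cof(\Mcal)=\nu$, and $\supcov\leq\nu$ by Lemma~\ref{upper}(a). By the monotonicity of $\Ical_f$ in $f$, it remains to prove
\[\nu\leq\cov(\Ical_{f_\pi}),\qquad\non(\Ical_{f_\pi})\leq\kappa\qquad\text{and}\qquad\kappa\leq\minnon.\]

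For $\alpha<\kappa$ and $\rho<\nu$, let $A_{\alpha,\rho}$ be the set of those nice $\Pbb^\rho$-names for members of $\Scal(c_\pi,H)$ that belong to $N_\alpha$. This set belongs to $N$ and has size $\leq\lambda<\theta_\pi$, so $\Qbb_\pi(A_{\alpha,\rho})$ is used in block $\rho$. In $V$, choose a nice name $\dot\varphi_{\alpha,\rho}\in N$ for the slalom that it adds. These are $\Pbb\cap N$-names, so the set $\Phi$ of their values belongs to $V'$. Clearly $|\Phi|\leq\kappa$.

Every member of $\Scal(c_\pi,H)$ in $V'$ has a nice name in $N$, and so it has a name in some $A_{\alpha,\rho}$. The sets $A_{\alpha,\rho}$ grow with both indices, and $\nu\leq\kappa$ are regular. Thus, in $V'$, any fewer than $\nu$ members of $\Scal(c_\pi,H)$ have names in one $A_{\alpha,\rho}$, and are absorbed by a single member of $\Phi$. Lemma~\ref{lower} gives $\nu\leq\cov(\Ical_{f_\pi})$ and $\non(\Ical_{f_\pi})\leq\kappa$.

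Finally, in $V'$ let $f$ be increasing and let $X\subseteq2^\omega$ have size $<\kappa$. As $\kappa$ is regular, $X\subseteq R:=2^\omega\cap N_\alpha[G]$ for some $\alpha<\kappa$. Both $f$ and $R$ belong to $N[G]$, and $|R|\leq\lambda$ in $V[G]$. By (P5) and elementarity, there is an $f$-sequence $\sigma\in N[G]$ with $R\subseteq[\sigma]_\infty$. Then $\sigma\in V'$, so $X\in\Ical_f$ in $V'$. Hence $\kappa\leq\minnon$.
\end{proof}

\section{Discussion and open questions}\label{SecQ}

The last paragraph of \cite{CM} asks for a construction in which the localization and the anti-localization cardinals can alternate. Theorem~\ref{main} provides one, since each $\theta_\zeta$ is the value of a cardinal of both kinds. This is possible because, on the interval $[m_n,m_{n+1})$, the parameters of all the posets stay below the same number $r_{n+1}$. Consequently the bound in Lemma~\ref{count}(a) does not depend on $\zeta$.

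As in \cite{CM}, our model satisfies $\add(\Ical_\id)=\cov(\Ical_\id)$. It therefore does not give the result of \cite{BCM} that $f_0$ can be omitted from Theorem~\ref{thmA}.

By (P4) and Lemma~\ref{upper}(b), the model also satisfies $\non(\Ical_{f_\zeta})=\lambda$ for all $\zeta<\pi$. Many different uniformity numbers were obtained in \cite{KM} by creature forcing, and we do not know whether this can be combined with the present construction.

\begin{question}
Can a ccc poset force the conclusion of Theorem~\ref{thmB} together with infinitely many different cardinals of the form $\non(\Ical_f)$?
\end{question}

\end{document}
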